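\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\newtheorem{remk}[thm]{Remark}

\DeclareMathOperator{\DType}{DType}
\DeclareMathOperator{\XType}{XType}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\UPicBr}{UPicBr}
\DeclareMathOperator{\Spec}{Spec}
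\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\id}{id}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\iExt}{\underline{\mathrm{Ext}}}
\newcommand{\iAut}{\underline{\mathrm{Aut}}}
\newcommand{\iIsom}{\underline{\mathrm{Isom}}}
\newcommand{\dtype}{\mathbf{dtype}}
\newcommand{\lien}{\mathbf{lien}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hs}{\mathscr{H}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Descent types and extended types\\ for arbitrary algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Descent types, introduced by Nguyen Manh Linh, are known to agree with the extended types of Harari--Skorobogatov for groups of multiplicative type. We define extended types for every commutative algebraic group over every field, and prove that they agree with descent types if the group is affine or the base is regular. For each non-affine group this fails on some normal surface. Adding the Brauer sheaf to the units-Picard complex gives a comparison valid without any hypothesis, from which we deduce a classification of non-abelian descent types. We also prove that the fundamental sequence of descent types is exact for every reduced variety, and for every scheme of finite type once descent types are defined by means of gerbes.
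\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context of the problem}

Let $X$ be a variety over a field $k$. If $Y\to X$ is a torsor under an algebraic group $G$, each rational point of $X$ lifts to some twist of $Y$. Descent theory therefore needs an invariant which describes torsors up to twisting, and which makes sense before any torsor is known to exist.

For $G$ of multiplicative type, this invariant is the \emph{type} of Colliot-Th\'el\`ene and Sansuc \cite{CTS} when $\bar k[X]^\times=\bar k^\times$. In general it is the \emph{extended type} of Harari and Skorobogatov, a morphism from the Cartier dual $\wh G$ to the units-Picard complex of $X$ (see also \cite{BvH}). They established an exact sequence
\begin{equation}\label{eq:HS}
\H^1(k,G)\to \H^1(X,G)\to \Hom_k(\wh G,\UPic_X)\to \H^2(k,G)\to \H^2(X,G)
\end{equation}
for groups of multiplicative type, and also for finite commutative group schemes, with a restriction in characteristic $2$ \cite[Proposition 8.1]{HS}.

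Over a perfect field, Linh \cite{Lin} defined \emph{descent types} for all smooth algebraic groups and proved two main theorems about them.
\begin{itemize}
\item If $G$ is commutative, descent types form a group $\DType(X,G)$ and there is a complex
\begin{equation}\label{eq:fund}
\H^1(k,G)\to \H^1(X,G)\xrightarrow{\dtype}\DType(X,G)\to \H^2(k,G)\to \H^2(X,G).
\end{equation}
It is exact for quasi-projective, reduced, geometrically connected $X$ \cite[Theorem 3.7]{Lin}.
\item If $G$ is of multiplicative type and $X$ is smooth, quasi-projective and geometrically integral, then $\DType(X,G)\cong\Hom_k(\wh G,\UPic_X)$ \cite[Theorem 4.1]{Lin}.
\end{itemize}
The second theorem is what makes descent types computable; see \cite{GL} for a recent application. It is natural to ask for which $G$ and $X$ the descent types are governed by the units-Picard complex. This article answers that question, and removes the hypotheses from the first theorem along the way.

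Several of our tools come from earlier work. Morphisms to gerbes were used in place of torsors by Borne and Vistoli \cite{BV}, who also proved a duality theorem for gerbes of multiplicative type. O'Sullivan \cite{OS} works with transitive groupoids in a similar way. Brochard \cite{Bro} interpreted universal torsors and the elementary obstruction through the duality of group stacks. Our dual of a commutative group is, up to a shift, the dual $1$-motive in the sense of Deligne, Laumon and Russell (see \cite{Rus}). For non-affine groups we rely on a vanishing theorem of Ribeiro and Rosengarten \cite{RR}. Finally, our normal surface is a variant of Raynaud's construction of torsors of infinite order under abelian varieties \cite[XIII 3.2]{Ray}.

\subsection{Notations and conventions}

\emph{Fields and schemes.} Unless stated otherwise, $k$ is an arbitrary field and $p:X\to\Spec(k)$ is a non-empty scheme of finite type. A \emph{variety} is a separated scheme of finite type. We write $X_S=X\times_kS$ and $\bar X=X\times_k\bar k$, where $\bar k$ is an algebraic closure of $k$.

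\emph{Cohomology.} Sheaves, stacks and cohomology refer to the big fppf site. For smooth commutative coefficients this cohomology is \'etale cohomology. We write $\Hom_k$ and $\Ext^i_k$ for morphisms in the derived category of abelian sheaves over $k$, and we underline sheaf versions of functors.

\emph{Groups.} An \emph{algebraic group} is a group scheme of finite type over a field. It need not be smooth, connected or affine. We put $\wh G=\iHom(G,\Gm)$, and we denote the dual of an abelian variety $A$ by $A^t$.

\emph{Torsors.} Torsors are right sheaf torsors, $\rho_g$ is the action of $g$, and $BG$ is the stack of $G$-torsors. A torsor under an algebraic group is an algebraic space. We allow such torsors also when we use the definitions of \cite{Lin}, so that $\dtype$ is defined on the whole of $\H^1(X,G)$. This changes nothing if $G$ is affine, or if $G$ is commutative and $X$ is smooth (Remark \ref{rem:scheme}).

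\subsection{Statements of the main results}

In \S\ref{sec:def}, we define a descent type as a gerbe over $k$ together with an object of it over $X$. We then compare this definition with that of \cite{Lin}; the issue is the continuity of a Galois action, which we settle by a Baire category argument. In \S\ref{sec:ab}, we express abelian descent types in terms of the sheaf $J_X=\ker(\Z[X]\to\Z)$, where $\Z[X]$ is the free abelian sheaf on $X$.

\begin{mainthm}[Theorems \ref{thm:Galois} and \ref{thm:abelian}, Example \ref{ex:nonreduced}]\label{main:A}
Let $G$ be a commutative algebraic $k$-group.
\begin{enumerate}
\item There is a functorial isomorphism $\DType(X,G)\cong\Ext^1_k(J_X,G)$, and \eqref{eq:fund} is exact.
\item If $k$ is perfect, $G$ is smooth and $X$ is a reduced variety, then $\DType(X,G)$ is the group defined in \cite{Lin}. Hence the sequence of \cite[Theorem 3.7]{Lin} is exact for every reduced variety. With the definition of \cite{Lin}, the word ``reduced'' cannot be omitted.
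\end{enumerate}
\end{mainthm}

The main theorem is proved in \S\ref{sec:comp}. A commutative algebraic group $G$ is an extension of an abelian variety $A$ by an affine group $N$. It has a dual complex $G^\vee$, in degrees $0$ and $1$, which sits in a distinguished triangle $A^t[-1]\to G^\vee\to\wh N\to A^t$. In particular $G^\vee=\wh G$ when $G$ is affine. Put
\[
K_X=\operatorname{Cone}(\Gm\to\R p_*\Gm)[1],\qquad \UPic_X=\tau_{\le0}K_X,\qquad \UPicBr_X=\tau_{\le1}K_X.
\]
The cohomology sheaves of $\UPicBr_X$ are $p_*\Gm/\Gm$, $\Pic_{X/k}$ and $\R^2p_*\Gm$, in degrees $-1$, $0$ and $1$. We define the group of \emph{extended types} by
\[
\XType(X,G)=\Hom_k(G^\vee,\UPic_X).
\]

\begin{mainthm}[\S\ref{sec:comp}]\label{main:B}
Let $k$ be any field, $X$ a non-empty $k$-scheme of finite type, and $G$ any commutative algebraic $k$-group.
\begin{enumerate}
\item There is an isomorphism
\[
\DType(X,G)\cong\Hom_k(G^\vee,\UPicBr_X),
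\]
functorial in $X$ and $G$. It identifies $\XType(X,G)$ with a subgroup of $\DType(X,G)$.
\item We have $\XType(X,G)=\DType(X,G)$ if $G$ is affine, or if $X$ is regular, or if $X$ is a variety of dimension at most $1$.
\item If $X$ is normal, the extended types are exactly the descent types induced from affine subgroups of $G$.
\item If $G$ is not affine, there are a normal quasi-projective surface over $k$ and a Zariski locally trivial $G$-torsor on it whose descent type is not an extended type.
\end{enumerate}
\end{mainthm}

Thus \eqref{eq:HS}, with $G^\vee$ in place of $\wh G$, is exact for every commutative algebraic group and every smooth variety. For instance, if $X$ is also proper and geometrically connected and $G=A$, its middle term is $\Ext^1_k(A^t,\Pic_{X/k})$. Moreover, the two notions of type agree on all varieties if and only if $G$ is affine. Proposition \ref{prop:criterion} characterizes the extended types on an arbitrary $X$.

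In \S\ref{sec:nonab}, we drop commutativity. Applying Theorem \ref{main:B} to the centre, which may be neither smooth nor affine, we obtain the following.

\begin{mainthm}[Theorem \ref{thm:nonab}]\label{main:C}
Let $L$ be a $k$-kernel with centre $Z$, such that $\H^2(k,L)\ne\varnothing$. Each descent type on $X$ bound by $L$ determines an $X$-form of $L$. An $X$-form $H$ arises in this way if and only if a class $o(H)\in\Hom_k(Z^\vee,K_X[1])$ vanishes. In that case, the descent types with form $H$ make up a principal homogeneous set under the cokernel of a homomorphism
\[
(H/Z)(X)\to\Hom_k(Z^\vee,\UPicBr_X).
\]
If $X$ is regular or $Z$ is affine, one may replace $\UPicBr_X$ by $\UPic_X$.
\end{mainthm}

\section{Definition and basic properties}\label{sec:def}

\subsection{Kernels and gerbes}

A \emph{$k$-kernel} is a lien $L$ over $k$ in the sense of \cite[IV.1]{Gir} which, over some finite extension of $k$, is the lien of an algebraic group. Its centre $Z$ is a commutative algebraic $k$-group, by descent. For a $k$-scheme $S$, an \emph{$S$-form} of $L$ is a sheaf of groups $G$ over $S$ with an isomorphism $\lien(G)\cong L_S$.

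An equivalence between gerbes bound by $L$ which induces the identity of $L$ is called an \emph{$L$-equivalence}. The set of $L$-equivalence classes of gerbes over $S$ is $\H^2(S,L)$, and a class is \emph{neutral} if its gerbe has an object over $S$. We use the following facts about gerbes $\Gc,\Gc'$ over $S$ bound by $L$ \cite[III.2.2.6, IV.2.3.2, IV.3.3.3]{Gir}.
\begin{itemize}
\item[(G1)] For $\xi\in\Gc(S)$, the sheaf $\iAut(\xi)$ is an $S$-form of $L$, and $\iIsom(\xi,-):\Gc\to B\iAut(\xi)$ is an $L$-equivalence.
\item[(G2)] The stack $\iHom_L(\Gc,\Gc')$ of $L$-equivalences is a gerbe bound by $Z$. In particular, up to isomorphism, the $L$-equivalences $\Gc\to\Gc$ are the twists $\xi\mapsto Q\wedge\xi$ by $Z$-torsors $Q$ over $S$.
\item[(G3)] If $\H^2(S,L)$ is non-empty, the contracted product $\wedge$ makes it a principal homogeneous set under $\H^2(S,Z)$. Evaluation induces an $L$-equivalence $\iHom_L(\Gc,\Gc')\wedge\Gc\to\Gc'$.
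\end{itemize}

\subsection{Descent types}

\begin{defn}\label{def:dtype}
Consider the pairs $(\Gc,x)$, where $\Gc$ is a gerbe over $k$ bound by $L$ and $x\in\Gc(X)$. An isomorphism $(\Gc,x)\to(\Gc',x')$ is a pair $(u,\iota)$ consisting of an $L$-equivalence $u:\Gc\to\Gc'$ and an isomorphism $\iota:u(x)\to x'$. A \emph{descent type on $X$ bound by $L$} is an isomorphism class $[\Gc,x]$. The set of these is denoted by $\DType(X,L)$. For a torsor $Y\to X$ under a $k$-form $G$ of $L$, we put $\dtype(Y)=[BG,Y]$.
\end{defn}

With this definition, the non-abelian form of \eqref{eq:fund} is a formal consequence of Giraud's theory. Compare \cite[Proposition 2.4]{Lin}.

\begin{prop}\label{prop:fund}
Let $\partial:\DType(X,L)\to\H^2(k,L)$ be the map $[\Gc,x]\mapsto[\Gc]$.
\begin{enumerate}
\item The image of $\partial$ consists of the classes which become neutral over $X$.
\item If $G$ is a $k$-form of $L$, then $\dtype$ induces a bijection $\H^1(X,G)/\H^1(k,Z)\to\partial^{-1}([BG])$. Hence $\lambda$ is the type of a torsor if and only if $\partial(\lambda)$ is neutral.
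\item Torsors $Y,Y'$ under $k$-forms $G,G'$ of $L$ have the same type if and only if $(G',Y')$ is isomorphic to the twist of $(G,Y)$ by a $G$-torsor over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim restates the definition, and the second follows from (G2) and (G1). For the third, the twist of $(G,Y)$ by $P$ is $(\iAut(P),\iIsom(P_X,Y))$, which has the same type as $Y$ by (G1). Conversely, an isomorphism $(BG',Y')\to(BG,Y)$ sends the trivial $G'$-torsor to some $P$, and identifies $(G',Y')$ with this twist.
\end{proof}

For a $k$-scheme $S$, we may likewise consider gerbes over $S$ bound by $L_S$ with an object over $X_S$. Let $\Dc(S)$ be the groupoid of these pairs, a morphism being an isomorphism class of pairs $(u,\iota)$.

\begin{lemm}\label{lem:stack}
The fibred category $\Dc$ is a stack, and each of its objects is locally of the form $(BG,Y)$. The sheaf of isomorphisms $(BG,Y)\to(BG',Y')$ is the quotient by $G'$ of the sheaf of pairs $(\psi,\alpha)$, where $\psi:G\to G'$ is an isomorphism of forms of $L$ and $\alpha:Y\to Y'$ is a $\psi$-equivariant isomorphism over $X$. Here $g'\cdot(\psi,\alpha)=(\inn(g')\circ\psi,\rho_{g'}^{-1}\circ\alpha)$.
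\end{lemm}

\begin{proof}
By (G2), an automorphism of $(u,\iota)$ is an element of $Z(S)$ whose image in $Z(X_S)$ is trivial. It is trivial because $X_S\to S$ is a covering. So the $2$-groupoid of pairs $(\Gc,x)$ over $S$ is equivalent to the groupoid $\Dc(S)$. Stacks and their morphisms can be glued \cite[\S1]{Bre}, and so can the objects $x$ and the identifications of liens. Hence $\Dc$ is a stack. Its objects have the stated local form by (G1).

An $L$-equivalence $u:BG\to BG'$, together with a trivialization of the image of the trivial torsor, amounts to an isomorphism of forms $\psi$. Then $\iota$ amounts to a map $\alpha$. The trivializations form a $G'$-torsor, and changing the trivialization has the stated effect.
\end{proof}

\subsection{Comparison with the Galois definition}

In this paragraph, $k$ is perfect and $X$ is a variety. For a finite extension $K/k$, put $\Gamma_K=\Gal(\bar k/K)$. If an object over $\bar k$ has a chosen model over $K$, we write $s_\#$ for the resulting $s$-semilinear action of $s\in\Gamma_K$.

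We recall the definitions of \cite[\S2]{Lin}. A kernel there is a pair $(\bar G,\kappa)$, where $\bar G$ is a smooth algebraic $\bar k$-group and $\kappa$ is a semilinear outer action of $\Gamma_k$ on $\bar G$. The classes $\kappa(s)$ must have representatives $\phi_s$ such that $s\mapsto\phi_s(g)$ is locally constant for each $g\in\bar G(\bar k)$. What we shall call a \emph{Galois datum} is a pair $(\bar Y,E)$, where $\bar Y\to\bar X$ is a $\bar G$-torsor and $E$ is a group of semilinear $X$-automorphisms of $\bar Y$, subject to two conditions.
\begin{itemize}
\item[(a)] The natural map $q:E\to\Gamma_k$ is onto. Its kernel is $\bar G(\bar k)$, embedded by $g\mapsto\rho_g^{-1}$, and the outer action on this kernel is the one induced by $\kappa$.
\item[(b)] The map $q$ is open. Here $E$ has the coarsest topology making continuous the map $q$ and the evaluations $E\to\bar Y(\bar k)$ at all points of the discrete set $\bar Y(\bar k)$.
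\end{itemize}
Two Galois data are isomorphic if some isomorphism of torsors conjugates one group onto the other. A descent type in \cite{Lin} is an isomorphism class of Galois data.

These continuity conditions concern one point at a time, whereas Galois descent needs a single finite extension which works for all points. The next lemma provides it.

\begin{lemm}\label{lem:Baire}
Let $V$ be a reduced separated algebraic space of finite type over $\bar k$, with a model over a finite extension $K/k$. For each $s\in\Gamma_K$, let $\alpha_s$ be an $s$-semilinear automorphism of $V$. Assume that $s\mapsto\alpha_s(v)$ is locally constant for every $v\in V(\bar k)$. Then there is $s_0\in\Gamma_K$ such that $\alpha_{s_0t}=\alpha_{s_0}\circ t_\#$ for all $t$ in an open subgroup of $\Gamma_K$.
\end{lemm}

\begin{proof}
The maps $c_s=s_\#^{-1}\circ\alpha_s$ are $\bar k$-automorphisms, and $s\mapsto c_s(v)$ is locally constant for every $v$. It suffices to show that $c_s=c_{s_0}$ for all $s$ near some $s_0$. Indeed, $c_{s_0}$ is defined over a finite extension, so it commutes with $t_\#$ for $t$ in an open subgroup.

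Choose a dense open affine subscheme $U\subseteq V$ which is a finite disjoint union of integral schemes $U_j$. Let $f_1,\dots,f_n$ generate the algebra $\bar k[U]$, and let $R_{j,d}\subseteq\bar k[U_j]$ be spanned by the monomials of degree at most $d$ in the $f_i$. The set $U_{j,s}=(U_j\cap c_s^{-1}(U))(\bar k)$ is dense in $U_j$. Let $T_d$ be the set of $s\in\Gamma_K$ such that, for all $i$ and $j$, the linear system
\begin{equation}\label{eq:system}
a(v)=b(v)\,f_i(c_s(v))\qquad(v\in U_{j,s})
\end{equation}
has a non-zero solution $(a,b)\in R_{j,d}^2$. For such a solution, $b\neq0$ and $f_i\circ c_s=a/b$ in $\bar k(U_j)$. The sets $T_d$ cover $\Gamma_K$, since each $f_i\circ c_s$ is a rational function.

Each $T_d$ is closed. Indeed, $R_{j,d}$ is finite-dimensional, so if \eqref{eq:system} has no non-zero solution, neither has some finite subsystem. That subsystem is unchanged when $s$ varies in a small neighbourhood. By Baire's theorem, some $T_d$ has an interior point $s_0$.

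Choose finite sets $\Sigma_j\subseteq U_{j,s_0}$ on which no non-zero element of $R_{j,2d}$ vanishes identically. For $s$ near $s_0$, we have $s\in T_d$ and $c_s=c_{s_0}$ on every $\Sigma_j$. Let $(a,b)$ and $(a',b')$ be non-zero solutions of \eqref{eq:system} for $s_0$ and for $s$. Then $ab'-a'b$ vanishes on $\Sigma_j$, so it is zero. Thus $f_i\circ c_s=f_i\circ c_{s_0}$ in $\bar k(U_j)$ for all $i,j$. As $V$ is reduced and separated, $c_s=c_{s_0}$.
\end{proof}

\begin{thm}\label{thm:Galois}
A pair $(\bar G,\kappa)$ as above defines a $k$-kernel $L$. If $X$ is reduced, then $\DType(X,L)$ is in canonical bijection with the set of isomorphism classes of Galois data. The bijection respects $\dtype$ and the class in $\H^2$, as well as pullbacks, products, and pushforwards along homomorphisms of commutative groups.
\end{thm}

\begin{proof}
For a stack $\mathcal S$ over $k$, let $\mathcal S(\bar k)$ denote here the colimit of the groupoids $\mathcal S(K)$ over the finite extensions $K/k$. Call a $\Gamma_k$-descent datum on an object of $\mathcal S(\bar k)$ \emph{continuous} if, on some open subgroup, it agrees with the canonical datum of a model. Such a datum comes from a finite Galois extension. Hence $\mathcal S(k)$ is equivalent to the groupoid of objects of $\mathcal S(\bar k)$ with a continuous descent datum.

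Apply Lemma \ref{lem:Baire} to a model of the group $\bar G$ and to the $\phi_s$. Since $\kappa$ is a homomorphism, $\kappa(t)$ is the class of $t_\#$ for $t$ in an open subgroup. So $\kappa$ is a continuous descent datum on $\lien(\bar G)$ in the stack of liens, and it defines $L$.

Now take $\mathcal S=\Dc$. Every object of $\Dc(\bar k)$ is isomorphic to some $(B\bar G,\bar Y)$. By Lemma \ref{lem:stack}, a descent datum on it assigns to each $s\in\Gamma_k$ a $\bar G(\bar k)$-orbit $E_s$ of pairs $(\psi,\alpha)$, in such a way that $E_sE_t=E_{st}$. Here $\psi$ represents $\kappa(s)$, and $\alpha$ is a $\psi$-equivariant $s$-semilinear $X$-automorphism of $\bar Y$. The map $\alpha$ determines $\psi$. As $\bar Y\times\bar G$ is reduced, equivariance just means that $\alpha\rho_g\alpha^{-1}=\rho_{\psi(g)}$ for all $g\in\bar G(\bar k)$. Therefore descent data correspond to the groups $E=\bigcup_sE_s$ satisfying (a).

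The datum is continuous if and only if $t_\#\in E$ for all $t$ in an open subgroup, where $t_\#$ is defined by a model of $(\bar G,\bar Y)$. We claim that this is equivalent to (b). If it holds, every neighbourhood of $\alpha\in E$ contains $\alpha\circ t_\#$ for $t$ in an open subgroup, so $q$ is open. Conversely, assume (b). The stabilizer of a point of $\bar Y(\bar k)$ is open in $E$ and meets $\bar G(\bar k)$ trivially. So $q$ maps it homeomorphically onto an open subgroup of $\Gamma_k$. The inverse $s\mapsto\alpha_s$ is a continuous homomorphism. Lemma \ref{lem:Baire}, applied to $V=\bar Y$, gives $t_\#=\alpha_t\in E$ for $t$ in an open subgroup. This proves the claim.

An isomorphism $(B\bar G,\bar Y)\to(B\bar G,\bar Y')$ is represented by a pair $(\id,\alpha)$, and it respects the descent data exactly when $\alpha E\alpha^{-1}=E'$. We thus obtain the bijection.

Explicitly, given $(\Gc,x)$, choose $\xi\in\Gc(\bar k)$ and an isomorphism of forms $\iAut(\xi)\cong\bar G$. Then $\bar Y=\iIsom(\xi,x)$, and $E$ is the group of pairs formed by an element $s\in\Gamma_k$ and an isomorphism ${}^s\xi\to\xi$. This is the usual extension attached to the gerbe $\Gc$. The description shows the compatibility with $\H^2$, $\dtype$, pullbacks and products. It also shows that a morphism of gerbes induces a morphism of Galois data, and this is the property which characterizes pushforwards in \cite[\S2.3]{Lin}.
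\end{proof}

\begin{exam}\label{ex:nonreduced}
Let $k=\Q$, $X=\Spec(\Q[\epsilon]/(\epsilon^2))$ and $G=\Ga$. There is a non-zero homomorphism of abstract groups $c:\Gamma_\Q\to\Q$: compose a surjection onto $\Z_2$ with a non-zero $\Q$-linear form on $\Q_2$. On the trivial torsor $\bar Y$, consider the group
\[
E=\{\rho_{g+\epsilon c(s)}\circ s_\#: g\in\bar\Q,\ s\in\Gamma_\Q\}.
\]
It satisfies (a). It satisfies (b) because the term $\epsilon c(s)$ has no effect on $\bar\Q$-points. If $(\bar Y,E)$ were isomorphic to the datum of the trivial torsor, we would have $c(s)=s(b)-b$ for some $b\in\bar\Q$. This is impossible, since $c$ has infinite image. But $\H^1(X,\Ga)=\H^2(\Q,\Ga)=0$. So \eqref{eq:fund} is not exact here if descent types are defined by Galois data.
\end{exam}

\section{The abelian case}\label{sec:ab}

The field $k$ is again arbitrary. In this \S{} and the next, $G$ is a commutative algebraic $k$-group and $\DType(X,G)=\DType(X,\lien(G))$. We put
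\[
[\Gc,x]+[\Gc',x']=[\Gc\wedge\Gc',x\wedge x'].
\]
This is the pushforward of $[\Gc\times\Gc',(x,x')]$ along the addition of $G$. In the setting of Theorem \ref{thm:Galois}, it is therefore the sum defined in \cite[Definition 3.4]{Lin}.

\subsection{The fundamental exact sequence}

Since $p$ is a covering, the sequence of sheaves
\begin{equation}\label{eq:J}
0\to J_X\to\Z[X]\to\Z\to0
\end{equation}
is exact. We have $\R\iHom(\Z[X],G)=\R p_*G$. Hence $K_X(G):=\R\iHom(J_X,G)[1]$ sits in a distinguished triangle
\[
G[1]\to\R p_*G[1]\to K_X(G)\to G[2].
\]
In particular, $K_X(\Gm)=K_X$. The map $G\to p_*G$ is injective, so the cohomology of $K_X(G)$ is $p_*G/G$ in degree $-1$, $\R^{i+1}p_*G$ in degree $i\ge0$, and zero elsewhere.

\begin{thm}\label{thm:abelian}
There is an isomorphism of groups $\DType(X,G)\cong\Ext^1_k(J_X,G)$, functorial in $X$ and $G$. It identifies \eqref{eq:fund}, up to sign, with a part of the long exact sequence obtained by applying $\Ext_k^\bullet(-,G)$ to \eqref{eq:J}.
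\end{thm}

\begin{proof}
We use Deligne's dictionary \cite[XVIII 1.4]{SGA4}. To a complex $C=[C^{-1}\to C^0]$ it attaches the quotient stack $[C^0/C^{-1}]$, whose global objects are classified by $\H^0(k,C)$. Let $C$ represent $\tau_{\le0}(\R p_*G[1])$. The attached stack is $p_*BG$, whose objects over $S$ are the $G$-torsors over $X_S$.

We have $G\subseteq p_*G\subseteq C^{-1}$, and $\tau_{\le0}K_X(G)$ is represented by $[C^{-1}/G\to C^0]$. The stack attached to this complex is obtained from $p_*BG$ by dividing the sheaves of isomorphisms by $G$ and stackifying. By Lemma \ref{lem:stack}, in which now $\psi=\id$, this stack is $\Dc$. Thus
\[
\DType(X,G)\cong\H^0(k,K_X(G))=\Ext^1_k(J_X,G),
\]
and $\dtype$ is induced by $\R p_*G[1]\to K_X(G)$. The bijection is functorial in $X$ and $G$. Functoriality for the two projections and the addition $G\times G\to G$ shows that it is additive.

Up to sign, the connecting map to $\H^2(k,G)$ sends $(\Gc,x)$ to the gerbe of its liftings along $p_*BG\to\Dc$. A lifting over $S$ amounts to an equivalence $BG_S\to\Gc_S$ of gerbes bound by $G$, that is, to an object of $\Gc(S)$. So the gerbe of liftings is $\Gc$.
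\end{proof}

Together with Theorem \ref{thm:Galois} and Example \ref{ex:nonreduced}, this proves Theorem \ref{main:A}. It also shows that $\DType(X,-)$ takes short exact sequences of groups to sequences which are exact in the middle.

\subsection{The dual complex}

Call a subgroup $N\subseteq G$ \emph{admissible} if it is affine and $G/N$ is an abelian variety. Such subgroups exist. Indeed, by \cite[Theorems 1 and 2]{Bri}, the group $G$ has a proper quotient $P$ with affine kernel, and $P$ contains an abelian variety $P'$ with $P/P'$ finite. If $n\geq1$ kills $P/P'$, the kernel of $G\to P\xrightarrow{n}P'$ is admissible. The sum of an admissible subgroup and an affine subgroup is again admissible. From now on we fix an admissible $N$ and put $A=G/N$.

For every abelian variety $A$, one has
\begin{equation}\label{eq:RR}
\iHom(A,\Gm)=0,\qquad \iExt^1(A,\Gm)=A^t,\qquad \iExt^2(A,\Gm)=0
\end{equation}
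on the big fppf site. The second equality is the Barsotti--Weil formula, and the third is the theorem of Ribeiro and Rosengarten; see \cite[Corollary 3.6 and Theorem 4.3]{RR}.

\begin{cons}\label{cons:dual}
Fix an injective resolution $\Gm\to I^\bullet$. We define a subcomplex $G^\vee\subseteq\iHom(G,I^\bullet)$ concentrated in degrees $0$ and $1$. Its term of degree $0$ is $\iHom(G,I^0)$. Its term of degree $1$ is the sheaf of cocycles whose class lies in the image of $A^t\to\iExt^1(G,\Gm)$.

Enlarging $N$ replaces $A$ by an isogenous quotient $A'$, and $A'^t\to A^t$ is an epimorphism. So $G^\vee$ does not depend on $N$. It is contravariant in $G$, since a homomorphism maps $N$ into an admissible subgroup of its target.
\end{cons}

We have $N^\vee\simeq\wh N$ and $A^\vee\simeq A^t[-1]$. The functor $\iHom(-,I^\bullet)$ is exact, and a cocycle of degree $1$ lies in $G^\vee$ exactly when its restriction to $N$ is locally a coboundary. Hence there is an exact sequence of complexes
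\begin{equation}\label{eq:dualseq}
0\to A^\vee\to G^\vee\to N^\vee\to0,
\end{equation}
and $A^t\to\Hs^1(G^\vee)$ is an epimorphism.

The next lemma is a form of Cartier duality; compare \cite[Lemma 1.14]{Rus}. We include a proof over any field, which adapts the classical argument for finite group schemes \cite{Wat}.

\begin{lemm}\label{lem:Cartier}
For a commutative affine algebraic group $N$, the evaluation map $N\to\iHom(\wh N,\Gm)$ is an isomorphism, and $\iExt^1(\wh N,\Gm)=0$.
\end{lemm}

\begin{proof}
The Hopf algebra $B=k[N]$ is the filtered union of its finite-dimensional subcoalgebras $B_i$ containing $B_0=k$. Put $F_i=\Spec(B_i^*)$. For a $k$-algebra $R$, the set $F_i(R)$ consists of the group-like elements of $B_i\otimes R$. So $\wh N=\varinjlim F_i$, the transition maps are closed immersions, and $F_0$ is the origin.

Let $0\to\Gm\to W\to\wh N\to0$ be an extension over $\Spec(R)$. The inverse image $W_i$ of $F_{i,R}$ is a $\Gm$-torsor over $F_{i,R}$. Let $\Lambda_i$ be the module of functions of weight one on $W_i$. It is invertible over $B_i^*\otimes R$, hence finite projective over $R$. The restriction maps between the $\Lambda_i$ are surjective, and $\Lambda_0=R$. Put
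\[
M=\varinjlim\Hom_R(\Lambda_i,R).
\]
This $R$-module is flat. It is faithfully flat, because $R\to M$ is a filtered colimit of split injections. When $B_iB_j\subseteq B_l$, the group law $W_i\times W_j\to W_l$ gives a map $\Lambda_l\to\Lambda_i\otimes_R\Lambda_j$. The duals of these maps make $M$ a commutative $R$-algebra.

For an $R$-algebra $R'$, a linear map $M\to R'$ is a function of weight one on $W_{R'}$. It is an algebra homomorphism if and only if this function is multiplicative and equals $1$ at the origin. Thus $\Spec(M)$ represents the sheaf of retractions $W\to\Gm$ of the extension.

For the split extension, $M=B\otimes R$, which proves the first claim. In general, it follows that $\Spec(M)$ becomes isomorphic to $N$ after the faithfully flat base change $R\to M$. So $M$ is finitely presented over $R$, and $\Spec(M)\to\Spec(R)$ is an fppf covering which splits $W$.
\end{proof}

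\begin{prop}\label{prop:bidual}
The cone of the evaluation map $G\to\R\iHom(G^\vee,\Gm)$ has no cohomology in degrees $\le1$.
\end{prop}

\begin{proof}
Evaluation is a map of complexes $G\to\iHom^\bullet(G^\vee,I^\bullet)$, natural in $G$. By \eqref{eq:dualseq}, the cones for $N$, $G$ and $A$ form a short exact sequence. So it suffices to treat $N$ and $A$. The case of $N$ is Lemma \ref{lem:Cartier}.

For $A$, the target is $\R\iHom(A^t,\Gm)[1]$. By \eqref{eq:RR} for $A^t$, its only cohomology in degrees $\le1$ is $A^{tt}$, in degree $0$. The evaluation pairing $A\otimes^{\mathbb L}A^t\to\Gm[1]$ corresponds to a biextension \cite[VII 3.6.5]{SGA7}. Up to sign, this is the Poincar\'e biextension, since it induces the identification $A^t=\iExt^1(A,\Gm)$. Hence the map $A\to A^{tt}$ is the biduality isomorphism, up to sign.
\end{proof}

\section{Comparing descent types and extended types}\label{sec:comp}

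This \S{} contains the proof of Theorem \ref{main:B}. Part 1 is Theorem \ref{thm:comp}. Parts 2 and 3 are Corollary \ref{cor:curve}, Theorem \ref{thm:normal} and Proposition \ref{prop:regular}. Part 4 is Proposition \ref{prop:counter}.

\subsection{The comparison map}

\begin{thm}\label{thm:comp}
There are homomorphisms
\[
\Theta:\DType(X,G)\to\Hom_k(G^\vee,\UPicBr_X),\qquad \Theta':\Ext^2_k(J_X,G)\to\Hom_k(G^\vee,K_X[1]),
\]
functorial in $X$ and $G$, such that $\Theta$ is bijective and $\Theta'$ is injective. They give an exact sequence
\begin{equation}\label{eq:beta}
0\to\XType(X,G)\to\DType(X,G)\xrightarrow{\beta}\Hom_k(A^t,\R^2p_*\Gm).
\end{equation}
\end{thm}

\begin{proof}
Evaluation and the tensor--Hom adjunction give maps
\[
\Ext^i_k(J_X,G)\to\Hom_k(J_X,\R\iHom(G^\vee,\Gm)[i])\cong\Hom_k(G^\vee,\R\iHom(J_X,\Gm)[i]).
\]
The last group is $\Hom_k(G^\vee,K_X[i-1])$. If $C$ is the cone in Proposition \ref{prop:bidual}, then $\Hom_k(J_X,C[i])=0$ for $i\le1$. So the displayed map is bijective for $i=1$ and injective for $i=2$. As $G^\vee$ lies in degrees $\le1$, we have $\Hom_k(G^\vee,K_X)=\Hom_k(G^\vee,\tau_{\le1}K_X)$. With Theorem \ref{thm:abelian}, this defines $\Theta$ and $\Theta'$.

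Now apply $\Hom_k(G^\vee,-)$ to the triangle
\[
\R^2p_*\Gm[-2]\to\UPic_X\to\UPicBr_X\to\R^2p_*\Gm[-1].
\]
The first term gives $0$. The last gives $\Hom_k(\Hs^1(G^\vee),\R^2p_*\Gm)$, which is a subgroup of $\Hom_k(A^t,\R^2p_*\Gm)$. This yields \eqref{eq:beta}.
\end{proof}

\begin{remk}
Let $G$ be of multiplicative type, and let $\varepsilon$ be the morphism from the big fppf site of $k$ to its small \'etale site. Then $G^\vee=\wh G$ is the inverse image under $\varepsilon$ of the character module. As $\Gm$ is smooth, $\R\varepsilon_*K_X$ is the \'etale version of $K_X$. By adjunction and truncation, $\XType(X,G)$ is the group of extended types of \cite{HS} and \cite[\S4]{Lin}, computed with Galois modules. Up to sign, $\Theta\circ\dtype$ is their extended type map, since both are induced by $\H^1(X,G)\cong\Ext^1_X(\wh G,\Gm)$.
\end{remk}

\subsection{The obstruction to being an extended type}

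For $\lambda\in\DType(X,G)$, let $\lambda_A$ denote its image in $\DType(X,A)$. The groups $\H^1(k,A)$ and $\H^2(k,A)$ are Galois cohomology groups, hence torsion. By \eqref{eq:fund}, some positive multiple of $\lambda_A$ is the type of an $A$-torsor $Y\to X$. For the same reason, $\dtype(Y)$ has finite order if and only if $[Y]\in\H^1(X,A)$ has.

A point $a\in A^t(S)$ defines an extension
\[
0\to\Gm\to P_a\to A_S\to0,
\]
with connecting homomorphism $\delta_a:\H^1(X_S,A)\to\H^2(X_S,\Gm)$. Let $F=k(A^t)$, let $\eta\in A^t(F)$ be the generic point, and put
\[
b(Y)=\delta_\eta[Y_F]\in\H^2(X_F,\Gm).
\]

\begin{prop}\label{prop:criterion}
Let $\lambda\in\DType(X,G)$, and write $n\lambda_A=\dtype(Y)$ with $n\ge1$. Then $\lambda$ is an extended type if and only if $b(Y)$ has finite order.
\end{prop}

\begin{proof}
By functoriality, $\beta(\lambda)=\beta(\lambda_A)$. The target of $\beta$ is torsion-free, since multiplication by a positive integer is an epimorphism of $A^t$. So $\lambda$ is an extended type if and only if $\beta_Y:=\beta(\dtype(Y))$ vanishes. Moreover, we are free to replace $[Y]$ by a positive multiple.

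View $[Y]$ as a morphism $\Z[X]\to A[1]$. By the construction of $\Theta$, the map $\beta_Y$ is induced by the adjoint $A^t\to\R p_*\Gm[2]$ of the composite
\[
\Z[X]\otimes^{\mathbb L}A^t\to A[1]\otimes^{\mathbb L}A^t\to\Gm[2].
\]
Evaluated at $a\in A^t(S)$, the second arrow is the class of $P_a$. So, up to sign, $\beta_Y(a)$ is the image of $\delta_a[Y_S]$ in $(\R^2p_*\Gm)(S)$.

If $\beta_Y=0$, then $b(Y)$ vanishes over an fppf covering of $\Spec(F)$, hence over a finite extension $F'/F$. Taking norms shows that $[F':F]\,b(Y)=0$.

Conversely, suppose that $b(Y)$ has finite order. We may assume that $b(Y)=0$. By passage to the limit, there is a dense open subset $a:V\hookrightarrow A^t$ with $\delta_a[Y_V]=0$. So the homomorphism $\beta_Y$ vanishes on $V$. The addition $V\times V\to A^t$ is an fppf covering, hence $\beta_Y=0$.
\end{proof}

\begin{coro}\label{cor:curve}
If $G$ is affine, or if $X$ is a variety of dimension at most $1$, then $\XType(X,G)=\DType(X,G)$.
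\end{coro}

\begin{proof}
In the first case $A=0$, and we apply \eqref{eq:beta}. In the second, $\H^2(X_{\bar F},\Gm)=0$ by \cite[Corollaire 1.2]{Gro}; nilpotents play no role, because coherent cohomology vanishes in degrees $\geq2$. So $b(Y)$ vanishes over a finite extension of $F$, and it has finite order as above.
\end{proof}

\subsection{Normal and regular schemes}

\begin{lemm}\label{lem:affine}
A descent type $\lambda\in\DType(X,G)$ is induced from an affine subgroup of $G$ if and only if $\lambda_A$ has finite order. In that case, $\lambda$ is an extended type.
\end{lemm}

\begin{proof}
An affine subgroup of $G$ has finite image in $A$, and this image is killed by a positive integer. This gives one implication. If $n\lambda_A=0$, then by Theorem \ref{thm:abelian} the type $\lambda$ comes from the kernel of the epimorphism $G\to A\xrightarrow{n}A$, which is affine. The last claim follows from Corollary \ref{cor:curve} and functoriality.
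\end{proof}

On a normal scheme, the converse of the last claim holds. The proof uses the Ramanujam--Samuel theorem \cite[21.14.1]{EGA}, which reads as follows. Let $(R,\mathfrak m)\to B$ be a formally smooth local homomorphism of noetherian local rings, with finite residue extension and $\dim B>\dim R$. Assume that the completion of $R$ is a normal domain. Then every Weil divisor on $\Spec(B)$ which is principal at the point $\mathfrak mB$ is principal.

\begin{thm}\label{thm:normal}
If $X$ is normal, a descent type $\lambda\in\DType(X,G)$ is an extended type if and only if it is induced from an affine subgroup of $G$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:criterion} and Lemma \ref{lem:affine}, it suffices to show that an $A$-torsor $Y\to X$ with $b(Y)=0$ has finite order. We may assume that $A\ne0$. The plan is to construct an $A$-equivariant morphism from $Y$ to the Picard scheme of $A^t$.

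There is a dense open subset $a:V\hookrightarrow A^t$ with $\delta_a[Y_V]=0$. So $Y\times V$ lifts to a $P_a$-torsor over $X\times V$. This lifting is a $\Gm$-torsor over $Y\times V$; let $\mathcal L$ be the corresponding line bundle. For a geometric point $y\in Y(\Omega)$, let $i_y:A_\Omega\to Y_\Omega$ be the orbit map. The $\Gm$-torsor underlying $P_a$ is given by the Poincar\'e bundle $\mathcal P$. Hence the action of $P_a$ yields
\begin{equation}\label{eq:Poincare}
(i_y\times\id)^*\mathcal L\cong\mathcal P\otimes\mathrm{pr}_2^*(\mathcal L|_{\{y\}\times V})\qquad\text{on }A_\Omega\times V_\Omega.
\end{equation}

The algebraic space $Y\times A^t$ is normal, being smooth over $X$. Extend $\mathcal L$ to a reflexive coherent sheaf $\mathcal M$ on it. We claim that $\mathcal M$ is invertible. This can be checked at the closed points $z$ of $Y'\times A^t$, for affine schemes $Y'$ \'etale over $Y$. Let $y'\in Y'$ be the image of $z$, let $R=\mathcal O_{Y',y'}$, and let $B$ be the local ring at $z$. The ring $R$ is normal and excellent, so its completion is normal. We have $\dim B=\dim R+\dim A>\dim R$. The point $\mathfrak mB$ is the generic point of the fibre $\{y'\}\times A^t$. It lies in $Y'\times V$, where $\mathcal M$ is invertible. The claim now follows from the Ramanujam--Samuel theorem.

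The line bundle $\mathcal M$ defines a morphism
\[
\varphi:Y\to\Pic_{A^t/k}.
\]
Every divisor on $A_\Omega\times A^t_\Omega$ supported outside $A_\Omega\times V_\Omega$ comes from $A^t_\Omega$. So \eqref{eq:Poincare} shows that $(i_y\times\id)^*\mathcal M$ differs from $\mathcal P$ by a line bundle pulled back from $A^t_\Omega$. Under the identification $A=\Pic^0_{A^t/k}$, this says that $\varphi(y+g)=\varphi(y)+g$ for all $g\in A(\Omega)$. As $Y\times A$ is reduced and $\Pic_{A^t/k}$ is separated, $\varphi$ is $A$-equivariant.

The quotient $\Pic_{A^t/k}/A$ is \'etale over $k$, and $Y$ is the pullback of the $A$-torsor $\Pic_{A^t/k}\to\Pic_{A^t/k}/A$ along the map induced by $\varphi$. Since $X$ is quasi-compact, this map factors through a finite \'etale $k$-scheme $T$. Thus $[Y]$ comes from the torsion group $\H^1(T,A)$.
\end{proof}

We can now say which normal singularities are harmless.

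\begin{prop}\label{prop:regular}
Let $X$ be normal, and let $U$ range over the non-empty \'etale $X$-schemes of finite type, not necessarily separated. The following conditions are equivalent.
\begin{enumerate}
\item We have $\XType(U,G)=\DType(U,G)$ for all $U$ and all commutative algebraic groups $G$.
\item Every rational map from any $U$ to an abelian variety over $k$ is a morphism.
\end{enumerate}
They hold if $X$ is regular.
\end{prop}

\begin{proof}
Assume the second condition, and let $j:U_0\to U$ be the inclusion of the generic points. Then $A\to j_*A$ is an isomorphism on the small \'etale site of $U$. By the Leray spectral sequence, $\H^1(U,A)$ injects into the torsion group $\H^1(U_0,A)$. So $\DType(U,A)$ is torsion, and Lemma \ref{lem:affine} gives the first condition.

Assume the first condition. Let $f:U'\to A$ be a morphism from a dense open subset of $U$ to an abelian variety. Glue two copies of $U$ along $U'$, and glue the trivial $A$-torsors on them by $f$. By Theorem \ref{thm:normal} and Lemma \ref{lem:affine}, the resulting torsor has finite order $n$. Hence $nf$ extends to a morphism $U\to A$. The pullback of $n:A\to A$ along this morphism is finite over $U$, and $f$ defines a rational section of it. That section extends because $U$ is normal.

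The second condition holds for regular schemes by \cite[\S8.4, Corollary 6]{BLR}.
\end{proof}

\begin{remk}\label{rem:scheme}
Let $X$ be regular. The proof shows that $\H^1(X,A)$ is torsion. So any $G$-torsor $Y\to X$ becomes trivial under $G\to A\xrightarrow{n}A$ for some $n\ge1$. Then $Y$ is affine over $X\times A$, hence a scheme.
\end{remk}

As an application, the existence of torsors of all commutative types reduces to the classical case.

\begin{coro}
Let $k$ be perfect and $X$ regular. Suppose that every descent type on $X$ bound by a group of multiplicative type comes from a torsor. Then the same holds for every commutative algebraic group $G$, and $\H^2(k,G)\to\H^2(X,G)$ is injective.
\end{coro}

\begin{proof}
By Proposition \ref{prop:regular} and Theorem \ref{thm:normal}, each descent type is induced from an affine subgroup. As $k$ is perfect, this subgroup is a product $M\times W$, with $M$ of multiplicative type and $W$ unipotent. The group $W$ has a filtration whose quotients are $\Ga$ or, in characteristic $\ell>0$, also $\alpha_\ell$ or finite \'etale $\ell$-groups. All of these have trivial $\H^2$ over $k$, so $\H^2(k,W)=0$. Both claims follow from \eqref{eq:fund}.
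\end{proof}

\subsection{A counterexample for each non-affine group}

\begin{prop}\label{prop:counter}
If $G$ is not affine, there are a normal quasi-projective surface $X$ and a Zariski locally trivial $G$-torsor $Y\to X$ such that $\dtype(Y)\notin\XType(X,G)$.
\end{prop}

\begin{proof}
Since $A\neq0$, some integral curve in $G$ is not contracted by $G\to A$. So there are a normal projective integral curve $C$, a non-zero effective divisor $D$ on $C$, and a morphism $h:C_0=C\setminus D\to G$ whose composite $h_A:C_0\to A$ has infinite image. Consider the rings
\[
R_\pm=\bigoplus_{n\ge0}\H^0(C,\mathcal O(nD))\,t^{\pm n}\subseteq k(C)[t,t^{-1}].
\]
As $D$ is ample, they are finitely generated normal domains of dimension $2$. Moreover,
\[
R_+[t^{-1}]=R_-[t]=k[C_0][t,t^{-1}].
\]
Glue the cones $X_\pm=\Spec(R_\pm)$ along $C_0\times\Gm$. The result is a normal surface $X$. It is quasi-projective, since $t$ defines an affine morphism $X\to\mathbb P^1$. Let $Y$ be obtained by gluing the trivial $G$-torsors on $X_+$ and $X_-$ by $h\circ\mathrm{pr}_1$.

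Suppose that the $A$-torsor $Y/N$ has finite order $n$. Then $nh_A\circ\mathrm{pr}_1=f_+-f_-$ on $C_0\times\Gm$, for some morphisms $f_\pm:X_\pm\to A$. For $c\in C_0(\bar k)$, the inclusion of $\{c\}\times\Gm$ extends to a morphism $\mathbb A^1_{\bar k}\to X_\pm$ which sends the origin to the vertex. Every morphism from $\mathbb A^1_{\bar k}$ to $A$ is constant. So $f_+$ and $f_-$ take only finitely many values on $(C_0\times\Gm)(\bar k)$. This contradicts the choice of $h$.

Thus $\dtype(Y)_A$ has infinite order. By Theorem \ref{thm:normal} and Lemma \ref{lem:affine}, $\dtype(Y)$ is not an extended type.
\end{proof}

On this surface $\XType(X,A)$ is torsion and $\DType(X,A)$ is not. So the two groups are not even abstractly isomorphic. The proof of Theorem \ref{main:B} is now complete.

\section{The non-abelian case}\label{sec:nonab}

Let $L$ be any $k$-kernel, with centre $Z$. If $\H^2(k,L)$ is empty, so is $\DType(X,L)$. We therefore assume that there is a gerbe $\Gc_0$ over $k$ bound by $L$. Let $\Form(X,L)$ be the set of isomorphism classes of $X$-forms of $L$; for $L=\lien(G)$ it is $\H^1(X,G/Z)$. By (G1), there is a map
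\[
\mathbf{form}:\DType(X,L)\to\Form(X,L),\qquad[\Gc,x]\mapsto\iAut(x).
\]
For an $X$-form $H$, the classes $[BH]$ and $p^*[\Gc_0]$ differ by a unique element of $\H^2(X,Z)$, by (G3). Let $o(H)$ be the image of this element under
\begin{equation}\label{eq:o}
\H^2(X,Z)\to\Ext^2_k(J_X,Z)\xrightarrow{\Theta'}\Hom_k(Z^\vee,K_X[1]).
\end{equation}
By \eqref{eq:J} and the injectivity of $\Theta'$, the kernel of \eqref{eq:o} is $p^*\H^2(k,Z)$. In particular, $o(H)$ does not depend on $\Gc_0$.

\begin{thm}[Theorem \ref{main:C}]\label{thm:nonab}
With this notation, the following claims hold.
\begin{enumerate}
\item An $X$-form $H$ lies in the image of $\mathbf{form}$ if and only if $o(H)=0$.
\item The group $\DType(X,Z)\cong\Hom_k(Z^\vee,\UPicBr_X)$ acts on $\DType(X,L)$, and its orbits are the non-empty fibres of $\mathbf{form}$. This group equals $\XType(X,Z)$ if $X$ is regular or $Z$ is affine.
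\item The stabilizer of a descent type with form $H$ is the image of the composite
\[
(H/Z)(X)\to\H^1(X,Z)\xrightarrow{\dtype}\DType(X,Z).
\]
\end{enumerate}
\end{thm}

\begin{proof}
1. By (G1), the form $H$ lies in the image if and only if $[BH]=p^*[\Gc]$ for some $[\Gc]\in\H^2(k,L)$. By (G3), this means that $[BH]$ and $p^*[\Gc_0]$ differ by an element of $p^*\H^2(k,Z)$, which is the kernel of \eqref{eq:o}.

2. Put $[\Zc,z]\cdot[\Gc,x]=[\Zc\wedge\Gc,z\wedge x]$. This is an action, by the associativity of the contracted product. The functor $z\wedge-$ is an $L$-equivalence over $X$, so the action preserves the form.

Conversely, suppose that the forms $\iAut(x)$ and $\iAut(x')$ of two pairs $(\Gc,x)$ and $(\Gc',x')$ are isomorphic. By (G1), there is an $L$-equivalence $z:\Gc_X\to\Gc'_X$ with $z(x)\cong x'$. It is an object over $X$ of the gerbe $\Zc=\iHom_L(\Gc,\Gc')$, which is bound by $Z$. The evaluation in (G3) then gives $[\Zc,z]\cdot[\Gc,x]=[\Gc',x']$. The descriptions of $\DType(X,Z)$ come from Theorem \ref{main:B}.

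3. If $[\Zc,z]$ fixes $[\Gc,x]$, then $[\Zc]=0$ by (G3). So $[\Zc,z]=\dtype(P)$ for a $Z$-torsor $P$ over $X$. For any such $P$, we have $\dtype(P)\cdot[\Gc,x]=[\Gc,P\wedge x]$. By (G2), this equals $[\Gc,x]$ if and only if $P'\wedge x\cong x$ for some twist $P'$ of $P$ by a $Z$-torsor over $k$. These twists are exactly the torsors with the same type as $P$. Finally, $\iIsom(x,P'\wedge x)$ is the $H$-torsor induced by $P'$. It is trivial if and only if $[P']$ comes from $(H/Z)(X)$.
\end{proof}

\begin{remk}
The set $\Form(X,L)$ cannot be eliminated from this classification. For a group $G$ with trivial centre, the theorem gives $\DType(X,\lien(G))=\H^1(X,G)$. For a commutative group there is only one form, and the theorem reduces to the first part of Theorem \ref{main:B}.
\end{remk}

\end{document}
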